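\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=2cm,bottom=2.5cm,top=2.5cm]{geometry}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cE{{\mathcal E}}
\newcommand\cJ{{\mathcal J}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rmq}{Remark}[section]

\begin{document}

\title[Optimal large time dispersion in the Friedlander domain]{Optimal large time dispersion for the wave and Klein-Gordon flows in the Friedlander domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that high frequency solutions of the wave and Klein-Gordon equations in the Friedlander domain decay like $|t|^{-(d-1)/2}$, with a loss of one third of a derivative with respect to free waves, and that both the rate and the loss are optimal. For the wave equation we determine the $L^1\to L^\infty$ norm of the flow up to constants, at all frequencies and all large times. Once time exceeds the frequency, the answer is an exponential sum over the zeros of the Airy function. We also locate the frequencies at which the Klein-Gordon flow decays more slowly.
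\end{abstract}
\maketitle

\section{Introduction and main results}

Let $d\geq2$, $\Omega_d=\{(x,y):x>0,\ y\in\R^{d-1}\}$ and $\Delta_F=\partial_x^2+(1+x)\Delta_y$. This is Friedlander's model of a strictly convex domain. We study the large time behaviour of solutions to
\begin{equation}\label{KG}
(\partial_t^2-\Delta_F+m^2)u=0\ \text{ in }\R\times\Omega_d,\qquad u|_{x=0}=0,
\end{equation}
for $m=0$ (waves) and $m=1$ (Klein-Gordon). Fix $\psi\in C_0^\infty((\frac12,2))$ with $\psi\geq0$ and $\psi(1)>0$, and set
\[
U^m_h(t)=\psi(h\sqrt{-\Delta_F})\,e^{it\sqrt{m^2-\Delta_F}},\qquad D^m(h,t)=\|U^m_h(t)\|_{L^1(\Omega_d)\to L^\infty(\Omega_d)}.
\]
In $\R^d$, for $h\leq1$ and $|t|\geq h$, the corresponding norm has size $h^{-d}(h/|t|)^{(d-1)/2}$, with a further factor $(h|t|)^{-1/2}$ when $m=1$ and $|t|\geq1/h$. We measure the effect of the boundary by the loss $\Lambda^m$, defined by
\[
D^m(h,t)=\frac1{h^d}\Big(\frac h{|t|}\Big)^{\frac{d-1}2}\Lambda^m(h,t).
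\]

Rays that are reflected many times by a convex boundary form caustics. Ivanovici, Lebeau and Planchon \cite{Annals} proved that, for bounded times and sources near the boundary, the loss is at most $(|t|/h)^{1/4}$, and that swallowtail singularities make the exponent $1/4$ sharp. Their analysis was refined in \cite{ILP3}, and extended to general strictly convex domains in \cite{ILLP} and to other boundary conditions in \cite{SS,ISS}. These results are local in time. The best global result that we know is due to Ivanovici \cite[Theorem 1]{Iva21}. For the solution $u^m$ of \eqref{KG} with data $(\delta_{(a,0)},0)$ it states that, uniformly in $a>0$, $h\in(0,1)$ and $|t|\geq1$,
\begin{gather}
|\psi(h\sqrt{-\Delta_F})u^m|\lesssim h^{-d}(h/|t|)^{\frac{d-2}2+\frac14},\label{oldHF}\\
|\phi(\sqrt{-\Delta_F})u^0|\lesssim|t|^{-\frac{d-1}2},\qquad|\phi(\sqrt{-\Delta_F})u^1|\lesssim|t|^{-\frac{d-2}2-\frac13},\label{oldLF}
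\end{gather}
where $\phi$ is a low frequency cut-off. Thus \eqref{oldHF} allows the loss $(|t|/h)^{1/4}$ to grow forever.

We prove that the loss stops growing at $|t|=h^{-1/3}$, and we obtain matching lower bounds.

\begin{thm}\label{thm1}
There exist $h_0\in(0,\frac14]$ and $t_0\geq2$ such that, for $m\in\{0,1\}$, $h\leq h_0$ and $|t|\geq1$,
\begin{equation}\label{main}
D^m(h,t)\lesssim\frac1{h^d}\Big(\frac h{|t|}\Big)^{\frac{d-1}2}\min\Big\{\Big(\frac{|t|}h\Big)^{1/4},\ h^{-1/3}\Big\}.
\end{equation}
The two sides are comparable for $t_0\leq|t|\leq1/h$. They are again comparable for all $|t|\geq t_h$, where the time $t_h<\infty$ depends on $h$ and the constants do not.
\end{thm}

Between $1/h$ and $t_h$ the gallery modes are out of phase. Let $-\omega_k$, $k\geq1$, be the zeros of the Airy function, let $w(\sigma)=\sigma^{(d+1)/2}\psi(\sigma)$, and define
\begin{equation}\label{defZ}
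Z(h,t)=\sup_{\gamma>0}\ (1+\gamma)^{-\frac{d-1}2}\Big|\sum_{k\geq1}\frac1{\omega_k}\,w\Big(\frac{h\sqrt{1+\gamma}}{\gamma^{3/2}}\,\omega_k^{3/2}\Big)\exp\Big(\frac{it\,\omega_k^{3/2}}{3\sqrt{\gamma(1+\gamma)}}\Big)\Big|.
\end{equation}

\begin{thm}\label{thm2}
Let $h\leq h_0$ and $|t|\geq1/h$. Then
\begin{equation}\label{exact}
\Lambda^0(h,t)\sim Z(h,t).
\end{equation}
Set $\kappa=\min\{\frac{3d-5}{12},\frac12\}$ if $m=0$, and $\kappa=\frac12$ if $m=1$. Then
\begin{equation}\label{explicit}
1+h^{-1/3}(h|t|)^{-\kappa}\lesssim\Lambda^m(h,t)\lesssim h^{-1/3}(h|t|)^{-\kappa}+(h^{-1/3}|t|)^{1/16},
\end{equation}
where for $m=1$ the upper bound is asserted for $|t|\leq h^{-13/9}$ only. In particular, for both equations,
\[
\Lambda^m(h,t)\sim h^{-1/3}(h|t|)^{-\kappa}\quad\text{ if }\ h^{-1}\leq|t|\leq h^{-A},\qquad A=1+\frac4{16\kappa+1}.
\]
\end{thm}

The last theorem covers the remaining frequencies.

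\begin{thm}\label{thm3}
Let $h\geq h_0$ and $t\in\R$. For $m=0$ we have
\begin{equation}\label{low}
D^m(h,t)\sim h^{-\frac{3d-1}2}\Big(1+\frac{|t|}{h^{1+m}}\Big)^{-\frac{d-1}2}.
\end{equation}
There is a sequence $2>\mu_1^*>\mu_2^*>\cdots$ tending to $1$, given by \eqref{crit}, such that \eqref{low} also holds for $m=1$ as long as the support of $\psi(h\,\cdot)$ stays a fixed positive distance away from this sequence. This includes all $h\geq2$. For $h_0\leq h\leq2$ we have $D^1(h,t)\lesssim(1+|t|)^{-\frac{d-2}2-\frac13}$, and this is the exact order as $|t|\to\infty$ whenever $\psi(h\mu_k^*)\neq0$ for some $k$.
\end{thm}

We make some comments on these statements. The function $\psi(h\sqrt{-\Delta_F})u^m$ is the real part of the kernel of $U_h^m(t)$, and the upper bounds in Theorems \ref{thm1} and \ref{thm3} do not use the sign of $\psi$. Hence \eqref{main} contains \eqref{oldHF} for $h\leq h_0$, and gains a factor $(h^{1/3}|t|)^{-1/4}$ over it for $|t|\geq h^{-1/3}$. Theorem \ref{thm1} also settles all estimates of power type: the bound $\Lambda^m\lesssim h^{-p}|t|^q$ holds for all $h\leq h_0$ and $|t|\geq1$ if and only if
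\[
q\geq0,\qquad p\geq\tfrac14,\qquad 3p+q\geq1.
\]
To see the necessity, take $t\to\infty$, $t=t_0$ and $t=h^{-1/3}$. The same conditions are necessary for the cosine propagator, since $U^m_h$ is its convolution in time with $h^{-1}g(\cdot/h)$ for a fixed Schwartz function $g$.

By Theorem \ref{thm2} the loss decreases after time $1/h$, before it returns to $h^{-1/3}$. In this range the mass improves the decay when $d=2,3$, an effect which \eqref{oldHF} does not detect. In these two dimensions the largest waves come from sources at distance $(h|t|)^{1/2}$ from the boundary. Summing Theorem \ref{thm3} over dyadic $h$ gives back \eqref{oldLF}. The degenerate critical points behind the exponent $1/3$ in \eqref{oldLF} were found in \cite{Iva21}; we add their location, the lower bounds and the dependence on $h$.

We do not evaluate $Z$ for $h^{-A}<|t|<t_h$, and our $t_h$ is not effective. By \eqref{exact}, replacing the last term of \eqref{explicit} by $|t|^\epsilon$ is the analogue, for the sums \eqref{defZ}, of the bound $\zeta(\frac23+it)=O(|t|^\epsilon)$ predicted by the Lindel\"of hypothesis. For $m=1$ we have no counterpart of \eqref{exact} in that range.

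Our dyadic decomposition is that of \cite{ILP3,Iva21}, and for the tangential part of the Green function, bounds with the loss $h^{-1/3}$ already occur as intermediate steps in \cite[Sections 3.4 and 4.2]{Iva21}. In those papers the modes are estimated one by one when the Airy factors can be treated as symbols, and a sum of reflected waves is used otherwise. Here no reflected waves are needed. A monotonicity property of the Airy phases gives an estimate for each mode (Proposition \ref{key}) which is sharp even at the swallowtails, and which preserves any cancellation between modes. Van der Corput's derivative tests were applied to sums over Airy zeros in \cite{Iva25}, for the Schr\"odinger equation in bounded time.

Throughout, $n=d-1$, and we take $t\geq0$, as we may by conjugation. We write $X\lesssim Y$ or $X=O(Y)$ when $|X|\leq CY$, with $C$ depending only on $d$ and on the fixed cut-offs and constants, and $X\sim Y$ when $X\lesssim Y\lesssim X$. The number $h_0$ is decreased finitely many times in Sections \ref{secup} and \ref{seclow}.

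\section{The half-wave propagator: spectral analysis and dyadic decomposition}

We use the following classical facts on the Airy function \cite[\S\S9.7--9.9]{DLMF}. It decays exponentially on $\R_+$, with all its derivatives, and
\begin{equation}\label{airy}
Ai(-z)=\sum_\pm e^{\pm\frac23iz^{3/2}}a_\pm(z),\qquad|a_\pm^{(j)}(z)|\leq C_jz^{-1/4-j}\quad\text{for }z\geq\tfrac14.
\end{equation}
The leading terms of $a_\pm$ give
\begin{equation}\label{airy2}
Ai^2(-z)-\frac1{2\pi}z_+^{-1/2}\Big(1+\sin\frac43z_+^{3/2}\Big)\in L^1(\R).
\end{equation}
Set $s_k=\omega_k^{3/2}$ and $\ell_k=\frac{3\pi}2(k-\frac14)$. Then
\begin{equation}\label{zeros}
s_k=s(\ell_k),\quad s(\ell)=\ell+\frac5{32\,\ell}+O(\ell^{-3}),\qquad\nu_k:=\frac{\omega_k^{1/2}}{\pi Ai'(-\omega_k)^2}=1+O(k^{-2}),
\end{equation}
where $s(\ell)$ is smooth and its expansion may be differentiated. We also use that the Fourier transform of the measure of $\mathbb S^{n-1}$, at a point of norm $\xi$, equals $\sum_\pm e^{\pm i\xi}b_\pm(\xi)$. Here $b_\pm$ are symbols of order $-(n-1)/2$ on $[0,\infty)$, and $b_-(\xi)=c_n\xi^{-(n-1)/2}(1+O(1/\xi))$ at infinity, with $c_n\neq0$.

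\subsection{The Green function as a sum of gallery modes}
For $\rho>0$, the Dirichlet operator $-\partial_x^2+(1+x)\rho^2$ on $\R_+$ has the orthonormal eigenbasis $(e_k)$ and the eigenvalues $\mu_k^2$ given by
\[
e_k(x,\rho)=\rho^{1/3}\frac{Ai(\rho^{2/3}x-\omega_k)}{|Ai'(-\omega_k)|},\qquad\mu_k(\rho)^2=\rho^2+\omega_k\rho^{4/3};
\]
see \cite[Section 2.1]{Iva21}. The kernel of $U_h^m(t)$ between $(a,0)$ and $(x,y)$ is therefore
\[
G=\frac1{(2\pi)^n}\sum_{k\geq1}\int_{\R^n}e^{iy\cdot\theta+it\sqrt{m^2+\mu_k^2}}\,\psi(h\mu_k)\,e_k(x,\rho)e_k(a,\rho)\,d\theta,\qquad\rho=|\theta|,
\]
and $D^m(h,t)=\sup_{x,a,y}|G|$. We decompose $G$ according to the size $\gamma$ of the turning point $\omega_k\rho^{-2/3}$. With each $\gamma>0$ we associate
\[
\lambda=\frac{\gamma^{3/2}}{h\sqrt{1+\gamma}},\quad N=\frac t{\sqrt{\gamma(1+\gamma)}},\quad T=\lambda N=\frac th\,\frac\gamma{1+\gamma},\quad\rho_\gamma=\frac1{h\sqrt{1+\gamma}},\quad\sigma_k=\frac{s_k}\lambda.
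\]
Up to constants, $\lambda$ counts modes and $N$ counts reflections. The derivatives of $\log\lambda$ and $-\log N$ with respect to $\log\gamma$ lie in $[\frac12,\frac32]$. Define $r$ by $\rho=s_k\gamma^{-3/2}r=\sigma_k\rho_\gamma r$. Then
\[
h\mu_k(\rho)=\sigma_kE(r),\qquad E(r)=\Big(\frac{r^2+\gamma r^{4/3}}{1+\gamma}\Big)^{1/2}.
\]
Let $J=[\frac12,2]$, and let $\psi_2\in C_0^\infty((\frac12,2))$ be equal to $1$ near $1$, with $\sum_{j\in\Z}\psi_2(2^jr)=1$. Given any $\gamma_0>0$, we obtain $G=\sum G_\gamma$, where $\gamma$ runs over $\gamma_02^{2\Z/3}$ and, in polar coordinates,
\begin{equation}\label{Ggamma}
G_\gamma=\frac{h^{-d}}{(1+\gamma)^{n/2}}\Big(\frac\gamma{1+\gamma}\Big)^{1/2}\lambda^{-2/3}\sum_{k,\pm}I_k^\pm,\qquad I_k^\pm=\int_Je^{is_k\phi_k^\pm(r)}\cA_{s_k}(r)\,c_k^\pm(r)\,dr.
\end{equation}
The phase, the Airy factor and the amplitude are
\begin{align}
s_k\phi_k^\pm(r)&=t\sqrt{m^2+h^{-2}\sigma_k^2E(r)^2}\pm|y|\rho_\gamma\sigma_kr,\nonumber\\
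\cA_s(r)&=Ai\big(s^{2/3}(r^{2/3}x/\gamma-1)\big)\,Ai\big(s^{2/3}(r^{2/3}a/\gamma-1)\big),\label{defA}\\
c_k^\pm(r)&=\pi(2\pi)^{-n}\nu_k\sigma_k^{n+1/3}r^{n-1/3}\psi_2(r)\,\psi(\sigma_kE(r))\,b_\pm(|y|\rho_\gamma\sigma_kr).\nonumber
\end{align}
Only indices with $\sigma_k\in[\frac14,4]$ occur. We therefore always assume $\lambda\geq s_1/4$, and the sum has $O(\lambda)$ terms. Every derivative of $c_k^\pm$ is $O(\Theta)$, where
\[
\Theta=(1+|y|\rho_\gamma)^{-(n-1)/2}.
\]

\subsection{Minimal velocity and single modes}
The factor $\Theta$ is useful only if $|y|$ is not too small. The next lemma takes care of small $|y|$.

\begin{lemma}\label{minvel}
Let $h\leq1$, $R=t/h\geq1$, $\varrho>0$ and $|y|\leq\varrho t/20$. For every $j$, the kernel of $\psi_2(h|D_y|/\varrho)U^m_h(t)$ is bounded by $C_jh^{-d}\varrho^nR\,(R\varrho^2)^{-j}$.
\end{lemma}

\begin{proof}
The operator vanishes unless $\varrho\leq4$. Write $e^{3\xi}\psi(\sqrt\xi)e^{iR\sqrt{\xi+m^2h^2}}=\int g(u)e^{iu\xi}du$. Then $g=O(1)$, and integration by parts gives $g(u)=O((R+|u|)^{-\infty})$ outside $[R/10,10R]$. With $H=H(\rho)=h^2(-\partial_x^2+(1+x)\rho^2)$, the operator $U_h^m(t)$ acts at tangential frequency $\rho$ as
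\[
\int g(u)\,e^{-H}e^{-(1-iu)H}e^{-H}\,du.
\]
Let $u\geq0$. For $\rho$ near the sector $0\leq\arg\rho<\pi/4$, both $\rho^2$ and $(1-iu)\rho^2$ have positive real part. The forms of $H$ and $(1-iu)H$ are then closed and sectorial on a fixed domain, so the semigroups are holomorphic in $\rho$ \cite[Theorems VII.4.2 and IX.2.6]{Kato}. In the sector, the real part of the form gives $\|e^{-(1-iu)H}\|_{L^2\to L^2}\leq\exp(-uh^2\operatorname{Im}\rho^2)$. The potential of $H$ has nonnegative real part, so $e^{-H}$ is dominated by the heat operator $e^{h^2\partial_x^2}$, and has norm $O(h^{-1/2})$ from $L^1$ to $L^2$ and from $L^2$ to $L^\infty$. Hence, for $f_1,f_2\in C_0^\infty(\R_+)$ of unit $L^1$ norm,
\[
\mathcal K(\rho)=\langle e^{-H}e^{-(1-iu)H}e^{-H}f_1,f_2\rangle=O\big(h^{-1}\exp(-uh^2\operatorname{Im}\rho^2)\big).
\]
For real $\rho$ the bound $O(h^{-1})$ holds for all $u$, which disposes of $u\notin[R/10,10R]$. For the other values of $u$, polar coordinates leave us with the integrals
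\[
(\varrho/h)^n\int\psi_2(z)\,z^{n-1}e^{iy_1\varrho z/h}\mathcal K(\varrho z/h)\,dz,\qquad|y_1|\leq|y|.
\]
The factor of $\psi_2$ is holomorphic and $O(h^{-1}\exp(-R\varrho^2\operatorname{Im}z/20))$ for $\operatorname{Re}z\in J$ and $0\leq\operatorname{Im}z\leq\frac14$. Stokes' formula with an almost analytic extension of $\psi_2$ gives the bound $C_j(\varrho/h)^nh^{-1}(R\varrho^2)^{-j}$. We conclude by integrating in $u$ and taking the supremum over $f_1,f_2$.
\end{proof}

\begin{lemma}\label{onemode}
Let $G_{\gamma,k}$ be the contribution of $I_k^++I_k^-$ to \eqref{Ggamma}. Then $\sup_{x,a,y}|G_{\gamma,k}|\leq C_kD^m(h,t)$, with $C_k$ independent of $\gamma$, $h$ and $t$.
\end{lemma}

\begin{proof}
This is the kernel of $\Pi U^m_h(t)$, where $\Pi$ has the kernel
\[
(2\pi)^{-n}\int e^{i(y-y')\cdot\theta}\psi_2(\rho/\rho_0)e_k(x,\rho)e_k(x',\rho)\,d\theta,\qquad\rho_0=s_k\gamma^{-3/2}.
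\]
If $\rho_0=1$, this kernel decays rapidly in $(x,x',y-y')$, so $\Pi$ is bounded on $L^\infty$. The dilation $(x,y)\mapsto(\rho_0^{2/3}x,\rho_0y)$ shows that the norm of $\Pi$ does not depend on $\rho_0$.
\end{proof}

We shall also use the following fact, for $f\in H^1(\R^j)$ and $L\geq1$:
\begin{equation}\label{planch}
\|f\|_{L^2}\sim1,\ \ \|\nabla f\|_{L^2}\lesssim L\quad\Longrightarrow\quad|\hat f(\xi)|\gtrsim L^{-j/2}\ \text{ for some }|\xi|\lesssim L.
\end{equation}
Indeed, half of the $L^2$ mass of $\hat f$ lies in a ball of radius $CL$.

\section{Oscillatory integrals with two Airy factors}

In this section $\lambda\gtrsim1$ and $s=\sigma\lambda$ with $\sigma\in[\frac14,4]$. We write \eqref{defA} as
\[
\cA_s=Ai(-s^{2/3}z_1)Ai(-s^{2/3}z_2),\qquad z_i=1-X_ir^{2/3},\qquad X_1\geq X_2\geq0.
\]
All estimates are uniform in $X_1,X_2$. The functions $z_1\leq z_2\leq1$ are nonincreasing on $J$, and $|z_i'|\gtrsim1$ where $z_i\leq\frac12$. By \eqref{airy} and the Cauchy-Schwarz inequality, for any interval $I\subset J$,
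\begin{equation}\label{trivial}
\int_I|\partial_r^j\cA_s|\,dr\leq C_j\lambda^{j-1/3}|I|^{1/2},\qquad j\geq0.
\end{equation}
Where $z_i>0$, the Airy phase $g_i=\frac23z_i^{3/2}$ satisfies
\begin{equation}\label{gder}
|g_i'|\leq\tfrac43z_i^{1/2},\qquad W_i:=r^{4/3}g_i''=\tfrac29X_iz_i^{-1/2},\qquad W_i'=\tfrac13r^{-1/3}\frac{X_i}{z_i}W_i.
\end{equation}
Let $z_0=\lambda^{-2/3}$, and cut $J$ at the points where $z_1=z_0$ or $z_2=z_0$. On each of the resulting intervals, \eqref{airy} expresses $e^{is\phi}\cA_s$ as a sum of at most four terms
\begin{equation}\label{terms}
e^{is\Psi(r)}B(\sigma,r),\qquad\Psi=\phi+\iota_1g_1+\iota_2g_2,
\end{equation}
where $\iota_i=\pm1$ if $z_i\geq z_0$, and $\iota_i=0$ otherwise. For a subinterval $I$ put
\[
\|B\|_I=\sup_{r\in I}\|B(\cdot,r)\|_{C^2}+\int_I\|\partial_rB(\cdot,r)\|_{C^2}\,dr.
\]
The symbol bounds in \eqref{airy}, the decay of $Ai$ on $\R_+$ and the monotonicity of $z_i$ give
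\begin{equation}\label{Bbounds}
\begin{gathered}
\|B\|_I\lesssim1,\qquad\int_{z_1\leq z_0}\|B(\cdot,r)\|_{C^2}\,dr\lesssim\lambda^{-2/3},\\
\|B\|_I\lesssim\lambda^{-1/3}\eta^{-1/2}\quad\text{if }z_1\geq\eta\geq z_0\text{ on }I.
\end{gathered}
\end{equation}

\begin{lemma}\label{easy}
Let $I\subset J$ be an interval, $\phi$ smooth and real, $\sup_I|c|+\int_I|c'|\lesssim1$ and $L\geq1$. Then $\int_Ie^{is\phi}\cA_sc\,dr$ is
\begin{enumerate}
\item[(a)] $O((\lambda L)^{-1})$ if $\phi'$ is monotone and $|\phi'|\geq L\geq6$;
\item[(b)] $O((\lambda L)^{-1/2}+\lambda^{-1/3}L^{-1})$ if $|\phi''|\gtrsim L$;
\item[(c)] $O((\lambda L)^{-1/3})$ if $|\phi'''|\gtrsim L$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) we have $|\Psi'|\geq|\phi'|/2$ and $\int|g_i''|\lesssim1$. So $1/\Psi'$ has variation $O(1/L)$, and one integration by parts suffices. In case (b), remove the two intervals where $z_0\leq z_i\leq CL^{-2}$. They have length $O(L^{-2})$, and \eqref{trivial} applies to them. Elsewhere $|\Psi''|\gtrsim L$ by \eqref{gder}, and we use van der Corput's lemma \cite[VIII.1.2]{Stein}. Case (c) is the same with $CL^{-2/3}$ in place of $CL^{-2}$, because $|g_i'''|\lesssim z_i^{-3/2}$.
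\end{proof}

The next proposition is the main tool of the paper.

\begin{prop}\label{key}
Let $N>0$ and $T_*=\lambda N\min(1,N)\gtrsim1$. Let $\phi$ be smooth and real on $J$, and assume that $p=-r^{4/3}\phi''$ satisfies
\begin{equation}\label{hypp}
C_0^{-1}N\leq p\leq C_0N,\qquad p'\leq\epsilon_0N\min(1,N),
\end{equation}
where $\epsilon_0>0$ is small enough in terms of $C_0$. Let $\Sigma\subset[\lambda/4,4\lambda]$ be finite, and let $c_s\in C^1(J)$ be such that
\begin{equation}\label{hypM}
\Big|\sum_{s\in\Sigma}e^{i\beta s}f(s/\lambda)c_s(r)\Big|+T_*^{-1/4}\Big|\sum_{s\in\Sigma}e^{i\beta s}f(s/\lambda)c_s'(r)\Big|\leq M\|f\|_{C^2}
\end{equation}
whenever $r\in J$, $|\beta-\phi(r)|\leq2$ and $f\in C^2([\frac14,4])$. Then
\[
\Big|\sum_{s\in\Sigma}\int_Je^{is\phi}\cA_sc_s\,dr\Big|\lesssim M\min\big\{T_*^{-1/2},\ \lambda^{-1/3}T_*^{-1/4}\big\}.
\]
\end{prop}

When $\Sigma$ has one element, \eqref{hypM} holds with $M=\sup|c_s|+T_*^{-1/4}\sup|c_s'|$.

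\begin{proof}
Fix one of the terms \eqref{terms}, and let $\mathcal I(I)=\sum_s\int_Ie^{is\Psi}Bc_s\,dr$. Since $|\Psi-\phi|\leq\frac43$, we may use \eqref{hypM} with $\beta=\Psi(r)$. In particular,
\begin{equation}\label{sizeonly}
|\mathcal I(I)|\leq M\int_I\|B(\cdot,r)\|_{C^2}\,dr.
\end{equation}

\emph{Step 1: a van der Corput estimate for the sum.} Let $l\lesssim T_*^{-1/3}$. Assume that $\Psi''$ does not change sign on $I$, and that either $\lambda|\Psi''|\gtrsim l^{-2}$ on $I$, or $\lambda|\Psi''|\gtrsim l^{-3}|r-r_0|$ on $I$ for some $r_0$. We claim that
\begin{equation}\label{vdc}
|\mathcal I(I)|\lesssim M\|B\|_I\,l.
\end{equation}
Let $r_1$ minimize $|\Psi'|$ on $I$. In both cases $\lambda|\Psi'(r)|\gtrsim l^{-2}|r-r_1|$ for $|r-r_1|\geq l$. We use \eqref{sizeonly} where $|r-r_1|\leq l$. Elsewhere we integrate by parts with $e^{is\Psi}=(i\sigma\lambda\Psi')^{-1}\partial_re^{is\Psi}$, and apply \eqref{hypM} with $f=B/\sigma$ or $f=\partial_rB/\sigma$. The function $1/(\lambda\Psi')$ has supremum and variation $O(l)$. This gives \eqref{vdc} for all terms except the one containing $c_s'$, which is
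\[
O\big(M\|B\|_I\,T_*^{1/4}l^2\log(2+1/l)\big).
\]
This is also acceptable, since $T_*^{1/4}\lesssim l^{-3/4}$ and $l\lesssim1$.

\emph{Step 2: the case $N\geq C\lambda^{1/3}$, with $C$ large.} Where $z_i\geq z_0$ we have $W_i\lesssim\lambda^{1/3}$. Hence $\Psi''\sim-N$, and \eqref{vdc} with $l=T_*^{-1/2}$ gives the result.

\emph{Step 3: the case $N\leq C\lambda^{1/3}$.} Now $T_*\lesssim\lambda^{4/3}$, and it suffices to prove the bound $M\lambda^{-1/3}T_*^{-1/4}$. By \eqref{sizeonly} and \eqref{Bbounds}, the set $z_1\leq z_0$ contributes $O(M\lambda^{-2/3})$, which is acceptable. Divide the rest into the intervals $I_\eta=\{\eta\leq z_1\leq2\eta\}$, where $\eta=2^jz_0\leq1$. They have length $O(\eta)$. On $I_\eta$,
\[
q:=r^{4/3}\Psi''=W-p,\qquad W=\iota_1W_1+\iota_2W_2.
\]
Consider a point where $q\geq-N/(2C_0)$. There $W\geq N/(2C_0)$. As $W_1\geq W_2\geq0$, this forces $\iota_1=1$ and $W_1\gtrsim N$. It follows that $X_1\gtrsim N$ if $z_1\geq\frac12$, while $X_1\gtrsim1$ if $z_1\leq\frac12$. Since $X_1/z_1\geq X_2/z_2$, the last identity in \eqref{gder} gives, for either sign $\iota_2$,
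\[
W'\geq\frac16r^{-1/3}\frac{X_1}{z_1}W\gtrsim\frac{N\min(1,N)}\eta.
\]
By \eqref{hypp}, $\lambda q'\gtrsim T_*/\eta$ at every such point. So once $q$ reaches $-N/(2C_0)$, it increases at this rate up to the right end of $I_\eta$.

Thus $I_\eta$ consists of at most three intervals. On the first, $\lambda\Psi''\leq-cT_*$. On the other two, $\Psi''$ has a constant sign and $\lambda|\Psi''|\gtrsim T_*\eta^{-1}|r-r_0|$ for some $r_0$. If $\eta\geq T_*^{-1/2}$, then \eqref{vdc} applies to all three with $l=(\eta/T_*)^{1/3}\geq T_*^{-1/2}$. If $\eta\leq T_*^{-1/2}$, we use \eqref{sizeonly}. With \eqref{Bbounds} we obtain
\[
\sum_\eta|\mathcal I(I_\eta)|\lesssim M\lambda^{-1/3}\sum_\eta\min\{\eta^{1/2},\ \eta^{-1/6}T_*^{-1/3}\}\lesssim M\lambda^{-1/3}T_*^{-1/4}.\qedhere
\]
\end{proof}

\section{Dispersive estimates in the high frequency case. Proof of the upper bounds in Theorems \ref{thm1} and \ref{thm2}}\label{secup}

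In this section and the next, $h\leq h_0$ and $t\geq1$. We set
\[
R=t/h,\qquad v=|y|/t,\qquad\cE=1+(th)^{-1/4},\qquad\tilde G=h^dR^{n/2}G,
\]
so that $\Lambda^m=\sup|\tilde G|$. With the same normalization, \eqref{Ggamma} reads
\begin{equation}\label{Gtilde}
\tilde G_\gamma=R^{(n-1)/2}(1+\gamma)^{-n/2}\,T^{1/2}\lambda^{-2/3}\sum_{k,\pm}I_k^\pm.
\end{equation}

\subsection{The phase functions}
For $m=0$ the phases do not depend on $k$. They are $\phi^\pm=t\gamma^{-3/2}(\sqrt{r^2+\gamma r^{4/3}}\pm vr)$. With $u=r^{2/3}/\gamma$ we find
\begin{equation}\label{phider}
(\phi^\pm)'=t\gamma^{-3/2}\big(V(1/u)\pm v\big),\qquad-r^{4/3}(\phi^\pm)''=\frac t{9\gamma}\,\frac{u+2}{(1+u)^{3/2}},\qquad V(\alpha):=\frac{1+\frac23\alpha}{\sqrt{1+\alpha}}.
\end{equation}
The group velocity $V$ increases from $1$ to $\infty$, with $V'\sim(1+\alpha)^{-1/2}$. The second expression in \eqref{phider} is comparable to $N$, decreases with $r$, and has all its derivatives $O(N)$. In general,
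\[
s_k\phi_k^\pm=s_k\phi^\pm+\varpi(\sigma_k,r),\qquad\varpi(\sigma,r)=t\big(\sqrt{m^2+\mu^2}-\mu\big),\quad\mu=\sigma E(r)/h,
\]
and $\varpi=O(m\,th)$ with all its derivatives. Since $\gamma\gtrsim h^{2/3}$, it follows that
\begin{equation}\label{eps}
\phi_k^\pm-\phi^\pm=O(m\varepsilon N)\ \text{ in }C^\infty(J),\qquad\varepsilon:=\frac{th}T=h^2\,\frac{1+\gamma}\gamma\lesssim h^{4/3}.
\end{equation}
If $\gamma\leq R$, then $N\gtrsim h$ and $T_*\gtrsim t$. So $\phi^\pm$ and $\phi_k^\pm$ satisfy the assumptions of Proposition \ref{key}.

\subsection{Proof of \eqref{main}}
Call $\gamma$ \emph{regular} if $\gamma\leq R$ and
\begin{equation}\label{regular}
\Theta R^{(n-1)/2}(1+\gamma)^{-n/2}\lesssim(1+\gamma)^{-1/2}.
\end{equation}
Inequality \eqref{regular} holds as soon as $v\gtrsim(1+\gamma)^{-1/2}$, and in particular if $v>1$. If $v\leq1$, let $\varrho_0=\max\{20v,R^{-1/2+1/(8n)}\}$. By Lemma \ref{minvel}, the pieces with $\varrho=2^j\varrho_0$, $j\geq0$, contribute $O(1)$ to $\tilde G$, and we discard them. This multiplies $c_k^\pm$ by a smooth cut-off to $h\rho\leq\varrho_0$, which preserves the bounds on $c_k^\pm$. Every remaining $\gamma$ has $(1+\gamma)^{-1/2}\lesssim\varrho_0$, so it is regular or satisfies $1+\gamma\gtrsim R^{1-1/(4n)}$.

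By \eqref{trivial}, $\tilde G_\gamma=O((R/\gamma)^{n/2})$. Hence the values $\gamma>R$ contribute $O(1)$. For $\gamma\leq R$ we apply Proposition \ref{key} to each mode, with $M\lesssim\Theta$. The nonregular values then contribute at most
\[
C\sum_{1+\gamma\gtrsim R^{1-1/(4n)}}\Big(\frac R{1+\gamma}\Big)^{n/2}t^{-1/4}\lesssim R^{1/8}t^{-1/4}=(th)^{-1/8}\leq\cE.
\]
Let $N_0$ be a large constant. If $\gamma$ is regular and $N<N_0$, then $\gamma\gtrsim t$ and $T_*\sim TN$, so
\[
|\tilde G_\gamma|\lesssim(1+\gamma)^{-1/2}T^{1/2}T_*^{-1/4}\sim(1+\gamma)^{-1/2}\lambda^{1/4}\leq(h\gamma)^{-1/4}.
\]
These terms also add up to $O(\cE)$. We have shown that
\begin{equation}\label{onlyreg}
\tilde G=\sum_{\gamma\text{ regular},\ N\geq N_0}\tilde G_\gamma+O(\cE).
\end{equation}
In this sum $T_*=T$, and Proposition \ref{key} gives
\[
|\tilde G_\gamma|\lesssim\frac{\min\{\lambda^{1/3},T^{1/4}\}}{(1+\gamma)^{1/2}}=\min\Big\{h^{-1/3}\frac{\gamma^{1/2}}{(1+\gamma)^{2/3}},\ R^{1/4}\frac{\gamma^{1/4}}{(1+\gamma)^{3/4}}\Big\}.
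\]
Both expressions are summable in $\gamma$. Since $\cE\lesssim h^{-1/4}$, this proves \eqref{main}.

\subsection{Reduction to one value of $\gamma$}
Fix $\chi\in C_0^\infty((-2,2))$ equal to $1$ on $[-1,1]$. For $N\geq N_0$ let
\[
\delta=T^{-1/4}+C_1(N^{-1}+\varepsilon),\qquad\cJ_k=(s_kN)^{1/2}\int e^{is_k\phi_k^-}\cA_{s_k}\,\chi\Big(\frac{r-1}\delta\Big)dr.
\]
We first choose $C_1$ large, and then $N_0$ large and $h_0$ small, so that $\delta$ is small. Using $N(1+\gamma)\geq t$ and \eqref{eps}, we get
\begin{equation}\label{deltaerr}
(1+\gamma)^{-1/2}\min\{\lambda^{1/3},T^{1/4}\}\,\delta\lesssim1+R^{1/4}t^{-1/2}+h^{-1/3}\varepsilon\lesssim\cE.
\end{equation}

\begin{prop}\label{reduc}
If $v=V(\gamma)$ for some $\gamma$ with $N\geq N_0$, then
\begin{equation}\label{mainterm}
\tilde G=C_\gamma(1+\gamma)^{-n/2}\sum_k\omega_k^{-1}w(\sigma_k)\cJ_k+O(\cE),\qquad|C_\gamma|\sim1.
\end{equation}
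For all other $v$ we have $\tilde G=O(\cE)$.
\end{prop}

\begin{proof}
If $v>1$, choose the base point $\gamma_0$ of the decomposition so that $V(\gamma_0)=v$. If moreover $\gamma_0$ occurs in \eqref{onlyreg}, separate from its integrals $I_k^-$ the part cut out by $\chi((r-1)/\delta)$. In everything else in \eqref{onlyreg}, we have $|(\phi_k^\pm)'|\geq cN\delta\geq6$ by \eqref{phider} and \eqref{eps}. By Lemma \ref{easy}(a), each of these integrals is $O(\Theta T^{-3/4})$. Their total contribution is at most
\[
C\sum_\gamma\frac{\lambda^{1/3}T^{-1/4}}{(1+\gamma)^{1/2}}=Ch^{-1/3}R^{-1/4}\sum_\gamma\frac{\gamma^{1/4}}{(1+\gamma)^{5/12}}\lesssim\cE.
\]
In the separated part, $\gamma=\gamma_0$ and $|y|\rho_\gamma\sim R\geq1/\delta$. We replace $c_k^-(r)$ by the constant
\[
\pi(2\pi)^{-n}\nu_k\sigma_k^{n+1/3}\psi(\sigma_k)\,c_n(|y|\rho_\gamma\sigma_k)^{-(n-1)/2}.
\]
The difference, multiplied by the cut-off, is $O(\Theta\delta)$ and has derivative $O(\Theta)$. Proposition \ref{key} applies to it, mode by mode, with $M\lesssim\Theta\delta$. By \eqref{regular} and \eqref{deltaerr}, the resulting error is $O(\cE)$. This gives \eqref{mainterm} with an extra factor $\nu_k$ in the sum. Finally $\cJ_k=O(1)$ by Proposition \ref{key}, so by \eqref{zeros} we may replace $\nu_k$ by $1$.
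\end{proof}

\subsection{Summation over the modes}
Let $t\geq1/h$, so that $\cE\sim1$. We now apply Proposition \ref{key} to the whole sum in \eqref{mainterm}, with the phase $\phi^-$ and
\begin{equation}\label{cs}
c_s(r)=(1+\gamma)^{-n/2}s^{-2/3}w(\sigma)\sigma^{1/2}e^{i\varpi(\sigma,r)}\chi\Big(\frac{r-1}\delta\Big),\qquad\sigma=s/\lambda.
\end{equation}
We have $\phi^-(1)=N/3$ and $(\phi^-)'(1)=0$, so \eqref{hypM} only has to be checked for $|\beta-N/3|\lesssim N\delta$. The derivative of the cut-off is $O(T^{1/4})$, as that condition allows. The conclusion is
\begin{equation}\label{GM}
|\tilde G|\lesssim1+M\min\{1,\lambda^{-1/3}T^{1/4}\}.
\end{equation}

\begin{proof}[Proof of $\Lambda^0\lesssim Z$]
Put $\mathcal S(\beta)=(1+\gamma)^{-n/2}\sum_k\omega_k^{-1}w(\sigma_k)e^{i\beta s_k}$. For all real $\beta$,
\[
|\mathcal S(\beta)|\lesssim Z+(1+\gamma)^{-n/2}\lambda^{1/3}\,|\beta-N/3|/N.
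\]
This is trivial if $|\beta-N/3|\geq N/6$. Otherwise $3\beta$ is the value of $N$ at some $\gamma'$ with $|\gamma'/\gamma-1|\lesssim|\beta-N/3|/N$. We then compare $\mathcal S(\beta)$ term by term with the sum \eqref{defZ} at $\gamma'$, which has the same phases.

For $f\in C^2$, write $\sigma^{1/2}f(\sigma)=\int g(\xi)e^{i\xi\sigma}d\xi$ on $[\frac14,4]$, with $\int(1+|\xi|)|g|\lesssim\|f\|_{C^2}$. The factor $e^{i\xi\sigma}$ shifts $\beta$ by $\xi/\lambda$. Hence \eqref{hypM} holds with $M\lesssim Z+(1+\gamma)^{-n/2}\lambda^{1/3}\delta$, and \eqref{GM} and \eqref{deltaerr} give $\Lambda^0\lesssim1+Z$. To see that $Z\gtrsim1$, fix $\lambda$ so that $w(s_1/\lambda)>0$ while $s_2/\lambda$ lies to the right of the support of $w$.
\end{proof}

For the explicit bound we set $F=N/\lambda+m\,th=th(\gamma^{-2}+m)$ and $Y=F\lambda^{4/3}$.

\begin{lemma}\label{expsum}
Let $\beta\sim N$ and $r\in J$, and let $k$ run over any interval on which $\sigma_k\in[\frac14,4]$. Then
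\[
\lambda^{-2/3}\Big|\sum_ke^{i\beta s_k+i\varpi(\sigma_k,r)}\Big|\lesssim\lambda^{1/3}(1+F)^{-1/2}+Y^{1/16}.
\]
\end{lemma}

\begin{proof}
The trivial bound $\lambda^{1/3}$ suffices if $F\leq1$, if $\lambda\lesssim1$, or if $\lambda\leq Y^{3/16}$. In the other cases we use \eqref{zeros}. The leading nonlinear terms of $\beta s(\ell)$ and of $\varpi(s(\ell)/\lambda,r)$ are $5\beta/(32\ell)$ and $m\,th\lambda/(2E(r)\ell)$, which have the same sign. So the $j$th derivative of the phase in $k$ has size $\tau_j=F\lambda^{-j}$, for $j=2,3,4$. Van der Corput's $j$th derivative test \cite[Theorems 5.9, 5.11 and 5.13]{Titch} bounds the sum by
\[
C\big(\lambda\,\tau_j^{1/(2^j-2)}+\lambda^{1-2^{2-j}}\tau_j^{-1/(2^j-2)}\big).
\]
After multiplication by $\lambda^{-2/3}$, the bounds for $j=4,3,2$ are respectively
\[
Y^{\frac1{14}}\lambda^{-\frac1{21}}+Y^{-\frac1{14}}\lambda^{\frac{13}{28}},\qquad Y^{\frac16}\lambda^{-\frac7{18}}+Y^{-\frac16}\lambda^{\frac59},\qquad Y^{\frac12}\lambda^{-\frac43}+\lambda^{\frac13}F^{-\frac12}.
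\]
We use the first for $Y^{3/16}\leq\lambda\leq Y^{2/7}$, the second for $Y^{2/7}\leq\lambda\leq Y^{1/3}$, and the third for $\lambda\geq Y^{1/3}$.
\end{proof}

We have $Y\leq th^{-1/3}(1+\gamma)^{4/3}$, so $(1+\gamma)^{-n/2}Y^{1/16}\leq(th^{-1/3})^{1/16}$. Moreover,
\begin{equation}\label{kappa}
(1+\gamma)^{-n/2}\lambda^{1/3}(1+F)^{-1/2}\lesssim h^{-1/3}(th)^{-\kappa}.
\end{equation}
Indeed, $\lambda\leq(1+\gamma)/h$, and $F\geq th$ if $m=1$ or $\gamma\leq1$. If $m=0$ and $\gamma\geq1$, the left side is comparable to $h^{-1/3}\gamma^{1/3-n/2}\min\{1,\gamma(th)^{-1/2}\}$, which is largest at $\gamma=1$ or at $\gamma=(th)^{1/2}$.

For $m=0$, Lemma \ref{expsum} and summation by parts now bound $Z$, and hence $\Lambda^0$, by the right side of \eqref{explicit}. For $m=1$, differentiating \eqref{cs} in $r$ also produces the factor $\partial_r\varpi$, which is $O(th)$ with its derivatives in $\sigma$. Since $T\gtrsim th^{-1/3}$, we have $th\lesssim T^{1/4}$ when $t\leq h^{-13/9}$. Lemma \ref{expsum} and summation by parts then give \eqref{hypM}, with $M$ bounded by the right side of \eqref{explicit}. We conclude by \eqref{GM}.

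\section{Optimality in the high frequency case. Proof of the lower bounds in Theorems \ref{thm1} and \ref{thm2}}\label{seclow}

Given $\gamma$, we evaluate the kernel at
\begin{equation}\label{point}
x=a=\gamma,\qquad|y|=tV(\gamma).
\end{equation}
By \eqref{phider} and \eqref{eps}, $s_k\phi_k^-$ has exactly one critical point in $J$, namely $r_k=1+O(m\varepsilon)$, and it is nondegenerate. We write the critical value as $t\Phi_k(\gamma)$. The function $\Phi_k$ does not depend on $t$ or $h$, and
\begin{equation}\label{Phi}
t\Phi_k(\gamma)=\frac N3s_k+\varpi(\sigma_k,1)+O(mT\varepsilon^2)=\frac N3s_k+\frac{m\,th}{2\sigma_k}+O(m\,th^{7/3}).
\end{equation}

Choose first $\gamma$ with $\lambda=s_1$. Then $\gamma\sim h^{2/3}$, $T$ is large, and $\cA_{s_1}$ is a fixed smooth function with $\cA_{s_1}(1)=Ai(0)^2\neq0$. Stationary phase gives $|I_1^-+I_1^+|\sim R^{-(n-1)/2}T^{-1/2}$. By \eqref{Gtilde} and Lemma \ref{onemode},
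\begin{equation}\label{atleastone}
\Lambda^m(h,t)\gtrsim1\qquad\text{for all }t\geq1.
\end{equation}

\subsection{Asymptotics of one mode}
There are two regimes, according to the size of
\[
K=T\lambda^{-4/3}=N\lambda^{-1/3}.
\]

\begin{lemma}\label{asympt}
Assume \eqref{point} and $N\geq N_0$. There are numbers $C'_\gamma$, $C''_\gamma$ of modulus $\sim1$, independent of $k$, such that the following hold.
\begin{enumerate}
\item[(a)] If $K$ is large enough, and if $m=0$ or $\gamma\leq1$, then $\cJ_k=C'_\gamma e^{it\Phi_k}+O(K^{-1/2}+h^{4/3})$.
\item[(b)] If $K\leq1$ and $th\leq1$, then $\cJ_k=K^{1/4}\big(C''_\gamma\sigma_k^{-1/12}e^{iNs_k/3}+O(K^{1/4}+T^{-1/8}+th)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\delta'=\min\{\delta,\lambda^{-2/3}\}$. If $\delta'<\delta$, we first insert $\chi(\lambda^{2/3}(r-1))$ in the integral. In the part removed, $|r-1|\geq\lambda^{-2/3}$. There the Airy phases in \eqref{terms} satisfy $|g_i'|\lesssim\lambda^{1/3}|r-1|$ and $|g_i''|\lesssim\lambda^{1/3}$. As $K$ is large, $\Psi'$ is monotone and $|\Psi'|\gtrsim N\lambda^{-2/3}$. So this part of $\cJ_k$ is $O(T^{-1/2}\lambda^{2/3})=O(K^{-1/2})$.

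In what is left, the amplitude, including $\cA_{s_k}$, is bounded in $C^\infty$ as a function of $(r-1)/\delta'$. Stationary phase applies with the large parameter $T\delta'^2\geq\min\{T^{1/2},K\}\gtrsim K^{1/2}$. The cut-offs equal $1$ at $r_k$, and $\lambda^{2/3}|r_k-1|\lesssim h^{4/3}$. This gives (a) with $C'_\gamma=e^{-i\pi/4}Ai(0)^2(2\pi N/|(\phi^-)''(1)|)^{1/2}$.

(b) We have $e^{i\varpi}-1=O(th)$ in $C^1$, so by Proposition \ref{key} we may assume $m=0$. Write $s=s_k$ and use the variable $z=1-r^{2/3}$. Then $\phi^-=N/3-Nq(z)z^2$, where $q\sim1$ is bounded in $C^\infty$, and $\cA_s=Ai^2(-s^{2/3}z)$. The remaining amplitude $c(z)$ is supported in $|z|\lesssim\delta$, with $c(0)=\frac32$ and $c'=O(1/\delta)$. By \eqref{airy2},
\[
\cJ_k=(sN)^{1/2}e^{iNs/3}\,\frac{s^{-1/3}}{2\pi}\int_0^\infty e^{-isNq(z)z^2}\Big(1+\sin\frac43sz^{3/2}\Big)\frac{c(z)}{\sqrt z}\,dz+O(K^{1/2}).
\]

In the terms coming from the sine put $z=\xi^2$. The phases become $s\varphi$, with $\varphi=-NP(\xi)\pm\frac43\xi^3$ and $P=q(\xi^2)\xi^4$. Since $\delta$ is small, $P'''$ is nonnegative and increasing, and $P''/(\xi P''')$ is close to $\frac12$. Hence $|\varphi'''|\geq1$, except for the sign $+$ on the interval where $7\leq NP'''\leq9$. On that interval $\varphi''\sim\xi\sim1/N$. Van der Corput's lemma bounds the integral by $C(s^{-1/3}+(s/N)^{-1/2})\lesssim s^{-1/3}$. So these terms also contribute $O(K^{1/2})$.

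In the remaining term take $z\sqrt{q(z)}$ as the variable, and call the new amplitude $\tilde c$. The function $z^{-1/2}(\tilde c(z)-\tilde c(0))$ vanishes at $0$ and has variation $O(\delta^{-1/2})=O(T^{1/8})$ on $\R_+$. By van der Corput's lemma, the integral equals
\[
\tilde c(0)\int_0^\infty e^{-isNz^2}\frac{dz}{\sqrt z}+O(T^{-3/8})=\tfrac12\Gamma(\tfrac14)e^{-i\pi/8}\,\tilde c(0)\,(sN)^{-1/4}+O(T^{-3/8}).
\]
Since $(sN)^{1/4}s^{-1/3}=K^{1/4}\sigma_k^{-1/12}$, this proves (b).
\end{proof}

Define $S^m(\gamma)=(1+\gamma)^{-n/2}\sum_k\omega_k^{-1}w(\sigma_k)e^{it\Phi_k(\gamma)}$, so that $Z=\sup_\gamma|S^0(\gamma)|$. Proposition \ref{reduc}, Lemma \ref{asympt}(a) and \eqref{atleastone} give, for $m=0$ or $\gamma\leq1$,
\begin{equation}\label{lower}
|S^m(\gamma)|\lesssim\Lambda^m(h,t)+(th)^{-1/4}+(1+\gamma)^{-n/2}\lambda^{1/3}(1+K)^{-1/2}.
\end{equation}
No assumption on $K$ or $N$ is needed here: for bounded $K$ the inequality is trivial, and large $K$ implies $N\geq N_0$. We shall also use that $\sum_k\omega_k^{-1}w(\sigma_k)\sim\lambda^{1/3}$ for large $\lambda$, and that by \eqref{zeros}
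\begin{equation}\label{reson}
e^{iNs_k/3}=(-i)^j+O(N/\lambda)\qquad\text{if }N=4j,\ j\in\Z.
\end{equation}

\subsection{Times up to $h^{-1/3}$}
Let $t_0\leq t\leq c_1h^{-1/3}$. For large $t_0$ we can choose $\gamma\in[\frac12,1]$ with $N\in4\Z$ and $N\geq N_0$. Then $K\lesssim c_1$ and $N/\lambda\lesssim h^{2/3}$. If $c_1$ is small, Proposition \ref{reduc}, Lemma \ref{asympt}(b) and \eqref{reson} give
\[
R^{1/4}\sim\lambda^{1/3}K^{1/4}\lesssim\Lambda^m+\cE=\Lambda^m+1+t^{-1/2}R^{1/4}.
\]
Hence $\Lambda^m\gtrsim R^{1/4}$ if $t_0$ is large enough.

\subsection{Times larger than $h^{-1/3}$}
We next show that
\begin{equation}\label{middle}
\Lambda^m(h,t)\gtrsim h^{-1/3}(1+th)^{-1/2}\qquad\text{for }t\geq c_1h^{-1/3}.
\end{equation}
By \eqref{atleastone} we may assume $t\leq h^{-5/3}$. Let $\gamma_1\leq\frac12$ be a small constant, and let $\lambda_1,N_1$ be the associated parameters. In this paragraph the $O(\cdot)$ terms may depend on $\gamma_1$, but the other constants do not. Put
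\[
F_1=\frac{5N_1}{96\lambda_1}+\frac{m\,th}2\sim\frac{th}{\gamma_1^2},\qquad f_\xi(\sigma)=\sigma^{-2/3}w(\sigma)e^{i(\xi\sigma+F_1/\sigma)}.
\]
By \eqref{planch} there is $\xi$ with $|\xi|\lesssim1+F_1=O(h^{-2/3})$ and $|\int f_\xi|\gtrsim(1+F_1)^{-1/2}$. Let $j$ be the integer part of $N_1/4$, and choose $\gamma$ so that $N=4j+3\xi/\lambda_1$. Then $\gamma/\gamma_1-1=O(1/N_1)=O(h^{1/3})$. By \eqref{Phi} and \eqref{zeros},
\[
t\Phi_k(\gamma)=2\pi jk-\frac{\pi j}2+\xi\frac{\ell_k}{\lambda_1}+F_1\frac{\lambda_1}{\ell_k}+O(h^{2/3}).
\]
The variation of $f_\xi$ is $O(h^{-2/3})$. Comparing a Riemann sum with its integral, we get
\[
(1+\gamma)^{n/2}i^jS^m(\gamma)=\lambda_1^{-2/3}\sum_kf_\xi(\ell_k/\lambda_1)+O(1)=\frac2{3\pi}\lambda_1^{1/3}\int f_\xi+O(1).
\]
Now $K\sim th^{1/3}/\gamma_1\geq c_1/\gamma_1$ and $K\sim F_1\lambda_1^{2/3}$. We fix $\gamma_1$, and then $h_0$, so that $K/(1+F_1)$ is large enough to absorb the last term of \eqref{lower}. The term $(th)^{-1/4}$ is $O(h^{-1/6})$ if $th\leq1$ and is at most $1$ otherwise. So it can be absorbed as well, or bounded using \eqref{atleastone}. This proves \eqref{middle}, and with it the lower bound of Theorem \ref{thm1} for $t\leq1/h$.

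Let now $m=0$ and $t\geq1/h$. For a large constant $C_2$, choose $\gamma$ between $C_2(th)^{1/2}$ and $2C_2(th)^{1/2}$ with $N\in4\Z$. This is possible because $N\sim R^{1/2}/C_2$ is large. Then $N/\lambda\sim C_2^{-2}$ is small, and $K=\lambda^{2/3}N/\lambda$ is large for small $h_0$. By \eqref{reson} and \eqref{lower},
\[
\Lambda^0(h,t)\gtrsim\gamma^{-n/2}\lambda^{1/3}\sim h^{-1/3}(th)^{-(3d-5)/12}.
\]
Together with \eqref{atleastone} and \eqref{middle}, this is the lower bound in \eqref{explicit}.

For $m=0$ we have $K=\lambda^{2/3}F\gtrsim F$. By \eqref{kappa}, the last term of \eqref{lower} is therefore $O(h^{-1/3}(th)^{-\kappa})$, which we have just shown to be $O(\Lambda^0)$. Taking the supremum over $\gamma$ gives $Z\lesssim\Lambda^0$. Theorem \ref{thm2} is proved.

\subsection{Very large times}
Fix $h$, and let $\mathcal F$ be the finite set of $k$ such that $w(\sigma_k)\neq0$ for some $\gamma\in[\frac9{10},1]$. For these $k$ and $\gamma$ we have $\sigma_k\in[\frac14,4]$. We may apply \eqref{Phi} to smaller $\gamma$ by decreasing $h$ so that $\lambda$ stays fixed. This shows that each $\Phi_k$, $k\in\mathcal F$, is real analytic on $(0,1]$, and that
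\[
\Phi_k(\gamma)=\frac{s_k}{3\sqrt{\gamma(1+\gamma)}}+o(1)\qquad\text{as }\gamma\to0.
\]
Consequently, if an integer combination $q\cdot\Phi=\sum q_k\Phi_k$ is constant on $[\frac9{10},1]$, then $\sum q_ks_k=0$ and the constant is zero.

Consider the image of normalized Lebesgue measure on $[\frac9{10},1]$ under the map $\gamma\mapsto(t\Phi_k(\gamma))_k\in(\R/2\pi\Z)^{\mathcal F}$. Its Fourier coefficient at $q$ equals $1$ if $q\cdot\Phi\equiv0$. Otherwise the coefficient tends to $0$ as $t\to\infty$, because $q\cdot\Phi$ is analytic and not constant. So these measures converge to the Haar measure of a closed subgroup, which gives positive mass to every neighbourhood of $0$.

For every $t$ larger than some $t_h$, there is thus $\gamma\in[\frac9{10},1]$ with $\cos(t\Phi_k(\gamma))\geq\frac12$ for all $k\in\mathcal F$. Then $|S^m(\gamma)|\gtrsim h^{-1/3}$. As $K\to\infty$ with $t$, inequality \eqref{lower} gives $\Lambda^m\gtrsim h^{-1/3}$. Theorem \ref{thm1} is proved.

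\begin{rmq}
Let $t_1\geq1/h$, and choose $\gamma\leq1$ with $\lambda=c\min\{\log t_1,1/h\}$, where $c$ is small. As in the classical $\Omega$-theorems for $\zeta$ \cite[Chapter VIII]{Titch}, Dirichlet's approximation theorem gives a positive integer $j\leq e^{C\lambda}\leq t_1$ with $\cos(jt_1\Phi_k(\gamma))\geq\frac12$ for all relevant $k$. By \eqref{lower} and \eqref{atleastone}, $\Lambda^m(h,t)\gtrsim\min\{\log t,1/h\}^{1/3}$ for some $t\in[t_1,t_1^2]$. So the lower bound in \eqref{explicit} is not the true order at all times polynomial in $1/h$.
\end{rmq}

\section{Dispersive estimates in the low frequency case. Proof of Theorem \ref{thm3}}

Let $h\geq h_0$. The condition $\lambda\gtrsim1$ now forces $\gamma\sim h\lambda\gtrsim1$, so the factor in front of the sum in \eqref{Ggamma} is comparable to $h^{-(3d-1)/2}\lambda^{-n/2-2/3}$. Hence
\begin{equation}\label{lowsum}
|G|\lesssim h^{-\frac{3d-1}2}\sum_\gamma\lambda^{1/3-n/2}\max_{k,\pm}|I_k^\pm|,
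\end{equation}
where $\lambda$ runs over a lacunary sequence. Set $R_m=t/h^{1+m}$ and $\varphi(r)=t\sqrt{m^2+h^{-2}\sigma_k^2E(r)^2}$. On $J$ we have $\varphi'\sim R_m$ and $\varphi^{(j)}=O(R_m)$ for $j\geq1$.

\begin{prop}\label{proplow}
If $|\varphi''|\gtrsim R_m$ on the support of $c_k^\pm$ for all $\gamma$ and $k$, then \eqref{low} holds. If only $|\varphi''|+|\varphi'''|\gtrsim R_m$ there, then $D^m\lesssim h^{-(3d-1)/2}(1+R_m)^{-(n-1)/2-1/3}$.
\end{prop}

\begin{proof}
By \eqref{trivial}, the terms with $\lambda\geq R_m$ contribute $O((1+R_m)^{-n/2})$ to the sum in \eqref{lowsum}. Let $\lambda\leq R_m$ and $L=R_m/\lambda$. If $|y|\rho_\gamma\leq cR_m$ with $c$ small, the phases $s_k\phi_k^\pm$ have derivative $\gtrsim R_m$. Then $n$ integrations by parts and \eqref{trivial} give $I_k^\pm=O(\lambda^{-1/3}L^{-n})$, and these terms contribute $O(R_m^{-n/2})$.

For the other terms, $\Theta\lesssim R_m^{-(n-1)/2}$. Cover the support of $c_k^\pm$ by $O(1)$ intervals, on each of which $|\varphi''|\gtrsim R_m$ or, under the second assumption, possibly $|\varphi'''|\gtrsim R_m$ instead. Under the first assumption, Lemma \ref{easy}(b) bounds the sum by
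\[
CR_m^{-(n-1)/2}\sum_{\lambda\leq R_m}\lambda^{-n/2}\big(\lambda^{1/3}R_m^{-1/2}+\lambda/R_m\big)\lesssim R_m^{-n/2}.
\]
Under the second, parts (b) and (c) of the lemma give $I_k^\pm=O(\Theta R_m^{-1/3})$, and $\sum\lambda^{1/3-n/2}$ converges.

For the lower bound, choose $\gamma$ with $\lambda=s_1$ and take $x=a=\gamma$. Up to a factor comparable to $h^{-(3d-1)/2}$, the function $G_{\gamma,1}$ is the Fourier transform at $\rho_\gamma y$ of the radial function on $\R^n$
\[
f=e^{i\varphi(r)}r^{2/3}\psi_2(r)\psi(E(r))\cA_{s_1}(r).
\]
We have $\|f\|_{L^2}\sim1$ and $\|\nabla f\|_{L^2}\lesssim1+R_m$. We conclude by \eqref{planch} and Lemma \ref{onemode}.
\end{proof}

\subsection{The wave flow}
Formula \eqref{phider} holds for every $h$. It gives $|\varphi''|\sim T\sim R_0$, and \eqref{low} follows.

\subsection{The Klein-Gordon flow}
Let $u=\rho^{2/3}/\omega_k=r^{2/3}/\gamma\lesssim1$ and $Q=\omega_k^3u^2$. Then $\mu_k^2=Q(1+u)$ and $Q\sim h^{-2}$. A direct computation gives
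\begin{equation}\label{KGsecond}
r^2\varphi''=\frac{t\,Q\,(9u+2)}{9(1+\mu_k^2)^{3/2}}\,\big(1-\Gamma_k(u)\big),\qquad\Gamma_k(u)=\omega_k^3\,\frac{u^2(u+2)}{9u+2}.
\end{equation}
The first factor is comparable to $R_1$. The derivative of $\log\Gamma_k$ with respect to $\log u$ lies in $[1,3]$. So $\Gamma_k=1$ at exactly one point $u_k$, and we let $\mu_k^*$ be the value of $\mu_k$ there:
\begin{equation}\label{crit}
\omega_k^3u_k^2(u_k+2)=9u_k+2,\qquad(\mu_k^*)^2=\frac{(1+u_k)(9u_k+2)}{u_k+2}.
\end{equation}
The sequence $u_k$ decreases to $0$, and $u_1<\frac12$ because $\omega_1^3>12$. Hence $\mu_k^*$ decreases to $1$, and $\mu_1^*<2$.

The derivative of $\log\mu_k$ with respect to $\log u$ lies in $[1,\frac32]$, so $|\log\Gamma_k|\geq\frac23|\log(\mu_k/\mu_k^*)|$. By \eqref{KGsecond}, the first assumption of Proposition \ref{proplow} holds when the support of $\psi(h\,\cdot)$ stays away from all $\mu_k^*$. The second assumption always holds, because $\partial_r\Gamma_k\sim1$ where $\Gamma_k$ is close to $1$.

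Finally, fix $h$ and $k$ with $\psi(h\mu_k^*)\neq0$. Take $x=a=\gamma=1/u_k$, and choose $|y|$, proportional to $t$, so that $(\phi_k^-)'(1)=0$. By \eqref{KGsecond}, $\varphi'$ has a strict maximum at $r=1$, and $\varphi'''(1)\neq0$. So $r=1$ is the only critical point of $\phi_k^-$, and it is cubic. The function $t^{(n-1)/2}c_k^-\cA_{s_k}$ is bounded in $C^\infty$, and its value at $1$ has a nonzero limit as $t\to\infty$. Stationary phase at a cubic point \cite[VIII.1.3]{Stein} shows that $|I_k^-|$ has the exact order $t^{-(n-1)/2-1/3}$, whereas $I_k^+=O(t^{-\infty})$. Lemma \ref{onemode} transfers this lower bound to $D^1(h,t)$, which completes the proof of Theorem \ref{thm3}.

\end{document}
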